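# Exact results for the dynamic phases of the mean field isotropic Ashkin–Teller model

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

The mean field Glauber equations of the isotropic Ashkin–Teller model in a sinusoidal field are analyzed rigorously at arbitrary frequency. The dynamic paramagnetic phase reported for these equations does not exist at any nonzero amplitude. Whenever the static isotherm has positive slope, the positively polarized periodic state is unique, stable and analytic in the parameters, for every amplitude and frequency. The static transition of the product spin is replaced by a discontinuous threshold for a negatively polarized state.

Two further phases are constructed. One has antiparallel magnetizations, and at low temperature it survives up to an amplitude $1+J_4/J_2$ times that of the known ordered phase. The other has magnetizations of unequal size and belongs to a region with at least nine stable periodic states. Consequences for the hysteresis loops are derived.

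Keywords: **Ashkin–Teller model; dynamic phase transition; Floquet stability; hysteresis**

## 2 Introduction

The Ashkin–Teller model [1] can be written as two Ising models, or colours, joined by a four spin interaction [2]. Its isotropic version (IATM) has a paramagnetic phase, a fully ordered Baxter phase, and a phase in which only the product of the two spins orders. This equilibrium structure has been studied by mean field, series and Monte Carlo methods [3], and rigorously on the square lattice [4].

A periodic field produces dynamic phases, which are distinguished by period averages of the magnetizations [5]. For the mean field Ising model, Tomé and de Oliveira found the dynamic transition and a coexistence region [6], and the critical exponents were derived in [7]. The recent Floquet analysis of Xu, Khodabandehlou and Maes [8] places the coexistence window, at low temperature and high frequency, between reduced amplitudes $2/\pi$ and $1$. These analyses concern one scalar equation. Models with several order parameters, such as the spin-1 model [9], have mostly been treated numerically.

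The driven IATM was introduced by Akıncı [10], who integrated the mean field equations with equal magnetizations for the two colours. He reported dynamic counterparts of the three static phases, and an overlap region. We know of no later treatment of these equations. They are also an instance of logit dynamics, for which high temperature contraction criteria are known [11, 12]. In the notation below, the criterion of [12] requires $\max(a,b)<1/2$, so it does not reach the static critical lines.

This work corrects and extends the phase diagram of [10] by proofs valid at every frequency. Section 3 gives the equations and a comparison lemma. Section 4 derives the phases, their boundaries and their loops. Section 5 concludes.

## 3 Model and Formulation

The Hamiltonian is

$$\mathcal H=-J_2\sum_{\langle ij\rangle}(\sigma_i\sigma_j+s_is_j)-J_4\sum_{\langle ij\rangle}\sigma_i\sigma_js_is_j-H_0\sin\omega t\sum_i(\sigma_i+s_i),$$

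with $J_2,J_4,H_0,\omega>0$ and coordination number $z$. As in [10], put $K_4=J_4/J_2$, $\tau=k_BT/J_2$ and $h_0=H_0/J_2$, and take the relaxation time as the unit of time. We abbreviate

$$a=z/\tau,\qquad b=aK_4,\qquad h=h_0/\tau,\qquad P=2\pi/\omega .$$

The equations of [10] make $(m_\sigma,m_s,m_{\sigma s})$ relax to the means of $(\sigma,s,\sigma s)$ under the weight

$$\exp\big[(am_\sigma+h\sin\omega t)\sigma+(am_s+h\sin\omega t)s+bm_{\sigma s}\sigma s\big].\tag{1}$$

Introduce

$$u=\tfrac12(m_\sigma+m_s),\quad v=\tfrac12(m_\sigma-m_s),\quad w=m_{\sigma s}=1-2r,\quad \xi=au+h\sin\omega t .$$

The physical region is the tetrahedron $|u|\le1-r$, $|v|\le r$. With $\eta=\tanh2\xi$ and $\vartheta=\tanh2av$, the equations are

$$\dot u=-u+N\eta,\qquad \dot v=-v+R\vartheta,\qquad \dot r=-r+R,\tag{2}$$

$$R=1-N=\frac{e^\zeta}{e^\zeta+\cosh2\xi},\qquad \zeta=\ln\cosh2av-2bw .$$

With $L(x)=\frac12\ln\cosh2x$, the last equation in (2) also reads

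$$\dot w=-w+\tanh[bw+L(\xi)-L(av)].\tag{3}$$

A *state* is a $P$-periodic solution, that is, a fixed point of the period map $\Pi$. It is *stable* if all its Floquet multipliers have modulus less than one. It is *symmetric* if $(u,v,w)(t+P/2)=(-u,v,w)(t)$. The order parameter $Q_\nu$ is the period average of $m_\nu$.

The plane $v=0$ is invariant. On it put $E=e^{2bw}$ and $S=N^2(1-\eta^2)=E^2R^2$. In the coordinates $(\sqrt{2a}\,u,\sqrt b\,w)$, the Jacobian is $M-I$, where

$$M=\begin{pmatrix}2a(NR+S)&2\sqrt{2ab}\,NR\eta\\ 2\sqrt{2ab}\,NR\eta&4bNR\end{pmatrix},\qquad \det M=8abSR .\tag{4}$$

We use the Kamke–Müller comparison principle [13]. Suppose that, throughout a convex region, the linearized vector field never points out of a cone $\mathcal K$ on its faces. Then solutions that remain in the region keep the order defined by $\mathcal K$. We say that $\mathcal K$ is *preserved* there.

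**Lemma.** *Fix $a,h,\omega$. Let $\mathcal K$ be a pointed polyhedral cone with nonempty interior. Let $\Omega$ be compact and convex, with a point $X_0$ such that $X_0-\Omega\subset\mathcal K$. Suppose that for all $b\ge b_1$:*

- *the solution from $X_0$ stays in $\Omega$;*
- *$\mathcal K$ is preserved in $\Omega$;*
- *on $\Omega$, the $b$-derivative of the vector field lies in the interior of $\mathcal K$.*

*Then this solution converges to a state, which increases strictly with $b$ and is stable for almost every $b\ge b_1$. The state is symmetric if $X_0$, $\Omega$ and $\mathcal K$ are invariant under $u\to-u$.*

*Proof.* The sequence $\Pi^nX_0$ decreases to a fixed point $X(b)$. In the invariant case, the same holds for the half-period map followed by $u\to-u$, whose square is $\Pi$.

By comparison, $X(b)$ increases strictly, so it is differentiable almost everywhere. At such a point,

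$$X'=D\Pi\,X'+\partial_b\Pi,$$

where $X'\in\mathcal K$, $D\Pi\,\mathcal K\subset\mathcal K$, and $\partial_b\Pi$ is interior. Thus $X'$ is interior and $D\Pi\,X'\preceq qX'$ for some $q<1$. The spectral radius of $D\Pi$ is therefore at most $q$. ∎

Two cones will be needed.

*The orthant.* Under the weight $e^{x_1\sigma+x_2s+x_3\sigma s}/Z$, the covariance of any two of the three variables is $8Z^{-2}\sinh2x_k$, where $x_k$ is the field on the third. The positive orthant is therefore preserved wherever all three fields are positive.

*The wedge.* The cone $\{|\delta u|\le k\,\delta r,\ \delta v\ge\vartheta_0\,\delta r\}$ is preserved wherever

$$\vartheta\ge\vartheta_0\ge0,\qquad k^2\le2K_4+\vartheta_0^2,\qquad (k^2-1)e^\zeta\ge1 .\tag{5}$$

Indeed, in this cone $\delta\zeta=4b\,\delta r+2a\vartheta\,\delta v\ge2ak^2\delta r$. Hence

$$\delta R\ge2aNR(k^2\delta r-\eta\,\delta u)\ge0,\qquad \delta(R\vartheta)\ge\vartheta_0\,\delta R .$$

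On the face $\delta u=k\,\delta r$,

$$k\,\delta R-\delta(N\eta)=(k+\eta)\delta R-2akN(1-\eta^2)\delta r\ge2akN\big[(k^2-1)R-(1-\eta^2)N\big]\delta r .$$

This is nonnegative because $R=Ne^\zeta\sqrt{1-\eta^2}$. The opposite face follows by $\eta\to-\eta$.

The $b$-derivative of the vector field, in the order $(u,r,v)$, is $-2wNR(-\eta,1,\vartheta)$. It is interior to the wedge when $w<0$ and $\vartheta>\vartheta_0$. On the plane $v=0$ we omit the $v$ component and take $\vartheta_0=0$.

## 4 Results and Discussion

We extend the labels of [10], where DP4 denotes an overlap of phases.

- DP1: $v=0$, $w>0$ and $Q_\sigma=Q_s\ne0$.
- DP2: $Q_\sigma=Q_s=Q_{\sigma s}=0$.
- DP3$^\pm$: symmetric, with $v=0$ and $\pm w>0$. Here $Q_\sigma=Q_s=0$.
- DP5: symmetric, with $v\ne0$ and $w<0$. Here $Q_\sigma=-Q_s\ne0$.
- DP6: $|Q_\sigma|\ne|Q_s|$.

The last two break colour exchange, and cannot be seen if $m_\sigma=m_s$ is imposed.

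**Result 1.** *In every state with $Q_\sigma=Q_s$, the polarization $w(t)$ never vanishes. Hence DP2 does not exist. The Floquet exponent of such a state in the $v$ direction is*

$$\lambda_\perp=a(1-Q_{\sigma s})-1 .\tag{6}$$

*Proof.* The sign of $v$ is conserved, so $Q_\sigma=Q_s$ forces $v\equiv0$. The function $\xi$ cannot vanish on an interval, since that would require both $\dot u=-u$ and $au=-h\sin\omega t$. Thus, on the plane,

$$\dot w\ge-w+\tanh bw,\quad\text{strictly on a dense set of times.}\tag{7}$$

If $w(t_1)=0$, comparison with the zero solution gives $w>0$ at all later times. This contradicts periodicity.

The $v$ perturbation decouples and obeys $\delta\dot v=(2aR-1)\delta v$. By (2), the mean of $R$ equals the mean of $r$, which gives (6). ∎

### 4.1 Dynamic Phase Boundaries

#### The uniqueness region

We next show that no transition of another kind separates the regions labelled DP2 and DP3 at high temperature.

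Let $w_0$ be the largest root of $w=\tanh bw$. The static solutions with $v=0$, $w>0$ and $\xi>0$ are parametrized by $w\in(w_0,1)$:

$$L(\xi)=\operatorname{artanh}w-bw,\qquad R=r,\qquad u=u_{\rm st}(\xi)=N\eta .$$

The corresponding constant field is $\xi-au_{\rm st}(\xi)$. On this branch $D:=1-b(1-w^2)>0$, and

$$\chi(w):=\frac{du_{\rm st}}{d\xi}=\frac{2[NR+S(1-4bR)]}{D},\qquad \det(I-M)=D(1-a\chi).\tag{8}$$

The static isotherm has positive slope precisely when

$$a\chi(w)<1\quad\text{for all }w\in(w_0,1).\tag{C}$$

**Result 2.** *Under (C), the following hold for every amplitude and frequency.*

1. *There is exactly one state with $w>0$. It is a stable DP3$^+$ state and depends analytically on the parameters.*
2. *If $b\le1$, it attracts every solution of (2). If $b>1$, every other state is of type DP3$^-$.*

*Condition (C) holds for all $K_4$ when $\tau\ge2z$. If*

$$4b(1-w_0^2)\le1+3w_0,\tag{9}$$

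*in particular if $b\le1/4$ or $b\ge5/4$, then (C) is equivalent to $a(1+w_0)\le1$.*

*Proof.* Obtaining entrainment from contraction is a standard method [14]. The difficulty here is that the largest eigenvalue $\Lambda$ of $M$ can exceed one away from the static branch. We bound it by a constant less than one plus a total time derivative.

By (8), condition (C) says that $\Lambda<1$ on the static branch. Letting $\xi\to0$ in $M_{11}$ gives $a(1+w_0)\le1$.

*Step 1: curvature of $\Lambda$.* Fix $w$ and regard $\Lambda$ as a function of $R\in(0,R_m]$, where $R_m=1/(1+E)$ corresponds to $\xi=0$. Write the eigenvalues of $M$ as $R\nu_1\ge R\nu_2$, and put $c=2a+4b$. By (4), the $\nu_i$ are the roots of

$$F(\nu)=\nu(\nu-c)-R\big[(2aE^2-c)\nu-8abE^2\big].$$

We have $0<\nu_2\le4bN<c$ and $F(c)=R(c^2-4a^2E^2)$. So $\nu_1-c$ has the sign of $2aE-c$, independently of $R$.

For $R<R_m$ the roots are distinct, and

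$$\nu_1'=\frac{\nu_1(\nu_1-c)}{R(\nu_1-\nu_2)},\qquad \nu_2'=\frac{\nu_2(c-\nu_2)}{R(\nu_1-\nu_2)}>0 .$$

Their sum and product are affine in $R$, so $\nu_1''=2\nu_1'\nu_2'/(\nu_1-\nu_2)$. Therefore

$$\Lambda''=2\nu_1'\Big(1+\frac{R\nu_2'}{\nu_1-\nu_2}\Big)$$

also has the sign of $2aE-c$.

*Step 2: a linear bound.* We claim that each $w\in(w_0,1]$ admits a number $\psi$ with

$$\Lambda(R)<1+\psi\,(R-r)\qquad(0\le R\le R_m).\tag{10}$$

For $w=1$ this follows from $\Lambda=O(R)$. For $w<1$, the static point $R=r$ is interior to the interval. If $2aE\le c$, then $\Lambda$ is concave, and its tangent at $r$ gives (10).

If $2aE>c$, then $\nu_1$ increases to $\nu_1(R_m)=2aE$. Hence

$$\Lambda\le f(w)+2aE(R-r),\qquad f(w)=a(1-w)e^{2bw}.$$

It remains to show $f(w)<1$. Let $w_1$ be the least $w\ge w_0$ with $2aE\ge c$.

- If $w_1>w_0$, then $\nu_1\equiv c$ at $w_1$, so $f(w_1)$ is a static value of $\Lambda$.
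- If $w_1=w_0$, then $f(w_1)$ is the limit of the static values as $\xi\to0$.

In both cases $f(w_1)\le1$. Since $ae^{2bw_1}\ge a+2b$, it follows that $2b(1-w_1)<1$. Thus $(\ln f)'=2b-(1-w)^{-1}<0$ on $[w_1,1)$, and $f(w)<1$ for $w>w_1$.

*Step 3: contraction.* The triangle $\Delta=\{v=0,\ w\ge0\}$ is forward invariant. Let $w_m$ be the minimum of $w$ over the complete orbits through the compact invariant set $\bigcap_n\Pi^n\Delta$.

If $w_m\le w_0$, then $\tanh bw_m\ge w_m$. Applying (7) during the period before the minimum is attained gives $w_m>w_m$. Hence $w_m>w_0$. After a common finite time, all solutions from $\Delta$ therefore satisfy $w\ge\underline w$ for some $\underline w>w_0$.

Both $\Lambda$ and $R$ are continuous in $(\eta,w)\in[-1,1]\times[\underline w,1]$, and (10) is strict. A partition of unity gives a continuous function $\psi(r)$ and a constant $\kappa>0$ such that

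$$\Lambda-1\le-\kappa+\psi(r)(R-r)=-\kappa+\psi(r)\dot r .$$

The last term has a uniformly bounded time integral. Since $M$ is symmetric, $\|D\Pi^n\|\le Ce^{-\kappa nP}$ on $\Delta$.

As $\Delta$ is convex, $\Pi$ has a unique fixed point there, which attracts $\Delta$ uniformly. Uniqueness makes the state symmetric. Equation (6), with $a\le1$, gives stability in the third direction. The implicit function theorem gives analyticity.

*Step 4: decay of $v$.* Take $v\ge0$. Replacing $\xi$ by zero increases $R$, and turns the $(v,r)$ equations into an autonomous cooperative system. Its solution from $(1,1)$ bounds every solution of (2) from above. It decreases to an equilibrium $(v_\infty,r_\infty)$, and $r_\infty\ge1/2$ because $(0,1/2)$ is an equilibrium. With $w'=2r_\infty-1$,

$$w'=\tanh[bw'+L(av_\infty)],\qquad v_\infty=\tfrac12(1+w')\tanh2av_\infty .$$

If $v_\infty>0$, these equations say $v_\infty=u_{\rm st}(av_\infty)$, which (C) forbids. So $v\to0$ and $\liminf w\ge-w_0$.

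For $b\le1$ we have $w_0=0$. Every limit set of $\Pi$ is then an invariant subset of $\Delta$, and so equals the fixed point. For $b>1$ we have $a<1$, and the remaining claim follows from Result 1 and part 1 of Result 3 below.

*Step 5: the range of (C).* For any number $q$, equation (8) gives

$$D(q-\chi/2)=(qN-S)(1-4bR)+R(q-N).\tag{11}$$

On the static branch $b=(\operatorname{artanh}w-L)/w$ and $L\ge\eta^2/4$. Hence $D\ge\frac23w^2+NR\eta^2/w$. For $q=1$, the right side of (11) is

$$RD+N\eta^2(D-R)\ge N\eta^2\Big(\frac{R^2}{w}+\frac{2w^2}{3}-R\Big)=\frac{N\eta^2}{12w}\big[(1-3w)^2+2(1-2w)^2(1+w)\big]>0 .$$

So $\chi<2$, and (C) holds for $a\le1/2$.

Now put $R_0=1-N_0=(1-w_0)/2$ and $d=1-4bR_0$. Condition (9) reads $N_0d\ge R_0/2$. Write $R=R_0(1-x)$ with $0<x<1$. By concavity in $x$,

$$\sqrt S=N_0(1-x)e^{(1-d)x}\le N_0(1-dx).$$

Therefore

$$N_0N-S\ge N_0x\,[R_0+N_0d(2-dx)]\ge N_0R_0x(2-x/2).$$

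Since $1-4bR\ge d$, the right side of (11) with $q=N_0$ is at least $R_0^2x[(1-x/4)-(1-x)]>0$. So $\chi<1+w_0$, which proves the equivalence.

Finally, (9) is immediate for $b\le1/4$. For $b\ge5/4$ it follows from $w_0>2/3$ and $b(1-w_0^2)\le1-\frac23w_0^2$. ∎

#### The threshold for negative polarization

Result 2 shows that the static critical line $b=1$ leaves no singularity in DP3$^+$ when $\tau\ge2z$. A different boundary takes its place.

**Result 3.** *Let $a<1$, and fix $h$ and $\omega$.*

1. *Every state with $v=0$ and $w<0$ is symmetric.*
2. *There is a finite $b_c>1$ such that these states exist exactly when $b\ge b_c$. They appear with $Q_{\sigma s}$ strictly negative.*
3. *If $a\le1/2$, the state with the lowest $Q_{\sigma s}$ is stable for almost every $b>b_c$.*
4. *As $h\to0$,*

$$b_c-1\sim\Big(\frac{3\Gamma}{2}\Big)^{2/3}h^{4/3},\qquad \Gamma=\frac{1+\omega^2}{2[(1-a)^2+\omega^2]} .\tag{12}$$

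*Proof.* Applying (7) at the minimum of $w$ gives $w\ge-w_0$. Negative states therefore require $b>1>a$. For $w\le0$ we have $S\le R^2$, so

$$M_{11}\le2a\min(N,R)\le\min(a,\,4aNR)\le\min(a,M_{22}).$$

For the difference of two negative states, put $V=2a\,\delta u^2-b\,\delta w^2$. The off-diagonal terms cancel in $\dot V$, which gives $\dot V\le2(\overline{M}_{11}-1)V$. The bar denotes the average along the segment joining the states.

A positive $V$ would grow without bound backward in time, so $V\le0$ always. Distinct negative states therefore never have equal $w$ at the same time. A state and its reflected half-period shift have the same mean $w$, so they coincide. This proves part 1.

Suppose a negative state exists at $b_1$. For $b\ge b_1$, the planar wedge with $k^2=2$ satisfies (5) throughout $w\le0$. The solution from $(u,r)=(0,1)$ stays above the given state in this order, so its $w$ remains bounded away from zero. The Lemma, applied in the plane, gives a greatest negative state for every $b\ge b_1$. It is stable within the plane for almost every such $b$, and (6) gives part 3.

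For large $b$, the triangle $\{v=0,\ w\le-1/2\}$ is invariant, because $L(\xi)\le L(a+h)$. It then contains a state by Brouwer's theorem. A limit of negative states is negative by Result 1, so the set of admissible $b$ is closed. This proves part 2.

For part 4, put $h=\rho^3$, $b=1+B\rho^4$, $u=\rho^3\hat u$, $\xi=\rho^3\hat\xi$ and $w=\rho^2\hat w$. Negative states have bounded $\hat u$ and $\hat w$, since $|w|\le w_0$ and $|N\eta|\le|\xi|$. The equations become

$$\dot{\hat u}=-\hat u+\hat\xi+O(\rho^2),\qquad \dot{\hat w}=\rho^4\big[B\hat w-\tfrac13\hat w^3+\hat\xi^2+O(\rho^2)\big].$$

Divide the periodicity condition for $\hat w$ by $\rho^4$. Both periodicity conditions are then smooth at $\rho=0$. There the first fixes $\hat u$ nondegenerately and gives $\hat\xi^2$ the mean $\Gamma$. The second becomes

$$B\hat w-\tfrac13\hat w^3+\Gamma=0 .$$

If $\frac23B^{3/2}<\Gamma$, there is no nonpositive root, and compactness excludes negative states for small $\rho$. If $\frac23B^{3/2}>\Gamma$, there are two simple negative roots, which persist. This is (12). ∎

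#### The magnetically ordered phases

Define

$$h_1=\sup_{\xi>0}\,[au_{\rm st}(\xi)-\xi].$$

For $y>0$ put

$$r_*=\frac{y}{2a\tanh y},\qquad \cosh2\xi_*=\frac{1-r_*}{r_*}\,e^{2b(2r_*-1)}\cosh y,\qquad u_*=(1-r_*)\tanh2\xi_* .\tag{13}$$

Let $h_5$ be the supremum of $\xi_*-au_*$ over those $y$ for which $1/2<r_*<1$ and $\xi_*>0$. Put $h_5=0$ if there are none.

**Result 4.** *At every frequency, DP1 states exist if $h<h_1$, and DP5 states exist if $h<\max(h_1,h_5)$. For fixed $a,h,\omega$, they can be chosen stable for almost every $b$ satisfying the relevant inequality.*

*Proof.* Let $h<h_1$. Choose a static solution $(u_1,w_1)$ with $\xi_1>0$ and $au_1-\xi_1\ge h$. On

$$\Omega=\{m_\sigma,m_s\ge u_1,\ w\ge w_1\},$$

the three fields in (1) are at least $\xi_1,\xi_1,bw_1$. All covariances are positive, so $\Omega$ is invariant, also for larger $b$. The Lemma with the orthant gives DP1.

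The substitution $s\to-s$ only reverses the external field on $s$, and the argument used only the size of that field. The same box in $(m_\sigma,-m_s,-w)$ therefore gives DP5.

Now let $h<h_5$. Choose $y$ with $\xi_*-au_*\ge h$, and put

$$\Omega=\{|u|\le u_*,\ r\ge r_*,\ 2av\ge y\}.$$

On $\Omega$ we have $|\xi|\le\xi_*$, and $\zeta$ is at least its value at $r=r_*$, $2av=y$. This remains true for larger $b$. By (13),

$$R\ge r_*,\qquad R\vartheta\ge\frac{y}{2a},\qquad |N\eta|=\frac{\sinh2|\xi|}{e^\zeta+\cosh2\xi}\le u_* .$$

Hence $\Omega$ is invariant. We apply the Lemma from the vertex $(u,r,v)=(0,1,1)$, with a cone chosen as follows.

If $b\le1$, then (13) gives

$$L(y/2)-L(\xi_*)=\operatorname{artanh}(2r_*-1)-b(2r_*-1)>0 .$$

So $av>|\xi|$ on $\Omega$. The fields on $\sigma$, $-s$ and $-\sigma s$ are positive, and the orthant applies.

If $b>1$, then $K_4>1/a>(\tanh y)/y$ and $e^\zeta\ge\cosh y$. Thus

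$$(2K_4+\tanh^2y-1)e^\zeta>\frac{2\sinh y}{y}-\frac1{\cosh y}>1 .$$

The wedge applies with $\vartheta_0$ slightly below $\tanh y$ and $k^2=2K_4+\vartheta_0^2$. ∎

Since $u_{\rm st}(\xi)\ge\tanh\xi$, the choice $\xi=1$ shows that $h<h_1$ whenever $z=4$, $\tau\le2$ and $h_0\le1$. So DP5 occurs at every amplitude and frequency used for the phase diagrams of [10].

Result 4 also shows that the temperature range in Result 2 is optimal under (9). If $a(1+w_0)>1$, then $h_1>0$, and uniqueness fails for weak fields of every frequency.

#### Low temperatures

Put $\gamma=h_0/z$ and

$$\varepsilon=\tanh\frac{\pi}{2\omega},\qquad \gamma_0=\Big[\varepsilon^2+\frac{(1-\varepsilon^2)^2}{\varepsilon^2\omega^2}\Big]^{1/2}.\tag{14}$$

We have $\gamma_0<1$, because $\omega\sinh(\pi/2\omega)>1$. As $\omega\to\infty$, $\gamma_0$ tends to the value $2/\pi$ found for the Ising model in [8].

**Result 5.** *Fix $K_4,\gamma,\omega$. For all sufficiently small $\tau>0$:*

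1. *There are two stable DP1 states if $\gamma<1$, and no DP1 state if $\gamma>1$.*
2. *There are two stable DP5 states if $\gamma<1+K_4$. If $\gamma>1+K_4$, there is exactly one state, of type DP3$^+$.*
3. *There is a stable DP3$^+$ state if $\gamma>\gamma_0$.*
4. *There are four stable DP6 states if*

$$(1+K_4)\gamma_0<\gamma<1-K_4\varepsilon .\tag{15}$$

*For the DP6 states, $(Q_\sigma,Q_s,Q_{\sigma s})$ tends to $(\pm1,0,0)$ and $(0,\pm1,0)$ as $\tau\to0$.*

*Proof.* Put $g=\gamma\sin\omega t$. The weights (1) are $e^{a\phi_{\sigma s}}$, where

$$\phi_{\sigma s}=(m_\sigma+g)\sigma+(m_s+g)s+K_4w\,\sigma s .$$

As $a\to\infty$, the motion is directed toward the vertex of the tetrahedron with the largest $\phi$. At ties we allow convex combinations of the maximal vertices, following Filippov [15]. States are uniformly Lipschitz. So every sequence of states with $a\to\infty$ has a subsequence converging to a periodic solution of this limit system.

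*Step 1: persistence.* Consider a periodic limit orbit with finitely many switches, each between exactly two maximal vertices. At a switch, let $j$ be the difference of the new and old vertices. Let $Y$ be the difference of their $\phi$ values, and let $n=\nabla Y$. Assume that the slopes $Y_-$ and $Y_+=Y_-+n\cdot j$ of $Y$, before and after the switch, are positive.

In a time window of width $a^{-1/2}$ about the crossing,

$$\dot Y=Y_-+(n\cdot j)\,\ell(aY)+o(1),\qquad \ell(x)=(1+e^{-x})^{-1}.$$

Up to exponentially small errors, the Jacobian is $-I+a\ell'(aY)\,jn^{\mathsf T}$ in the window and $-I$ outside the windows. Moreover,

$$\int a\ell'(aY)\,dt\longrightarrow\int_0^1\frac{d\ell}{Y_-+(n\cdot j)\ell}.$$

The switch therefore contributes the factor $I+jn^{\mathsf T}/Y_-$, which is the saltation matrix of the limit system.

These estimates are uniform for nearby initial points, so the period maps converge locally in $C^1$. A stable limit orbit thus continues to a stable state, unique in a neighbourhood independent of $a$. By uniqueness, the state inherits the symmetries of the orbit.

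*Step 2: construction of the states.* The vertices $++$ and $--$ are constant limit orbits without ties when $\gamma<1$. The same holds for $+-$ and $-+$ when $\gamma<1+K_4$. All their multipliers equal $e^{-P}$. They give DP1 and DP5.

On the edge $w=1$, the limit system is the zero temperature form of the equation of [6]:

$$\dot m=-m+\operatorname{sgn}Y,\qquad Y=m+g .\tag{16}$$

Let $\gamma>\gamma_0$ and $G=\omega\sqrt{\gamma^2-\varepsilon^2}$, so that $G>(1-\varepsilon^2)/\varepsilon$. Start at $m=-\varepsilon$ when the rising field equals $\varepsilon$. Relaxation toward $+1$ reaches $m=\varepsilon$ after half a period.

On this half period, $Y$ vanishes at both ends, with slopes $G+1+\varepsilon>0$ and $-(G-1+\varepsilon)<0$. An interior zero would give at least four zeros, counted with multiplicity. But $(e^tY)'=e^t(1+g+\dot g)$ has at most two zeros on half a period. So $Y>0$ in between, and reflection completes a symmetric orbit.

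Its multipliers are $e^{-P}$, twice, and

$$\Big[\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac{G+1+\varepsilon}{G-1+\varepsilon}\Big]^2 .$$

The last is less than one exactly when $G>(1-\varepsilon^2)/\varepsilon$. This proves part 3.

On the edge $m_\sigma=1$, $m_s=w=m$, the competition between $++$ and $+-$ gives (16) with amplitude $\gamma/(1+K_4)$. Along its symmetric orbit,

$$\max_s\phi_{+s}-\max_s\phi_{-s}=2(1+g)+|(1+K_4)m+g|-|(1-K_4)m+g|\ge2(1-\gamma-K_4\varepsilon).$$

Under (15), this is therefore a stable orbit of the full limit system. Together with its images under the symmetries, it proves part 4.

*Step 3: equation (16) for $\gamma>1$.* Suppose $Y$ reaches zero from below, and put $x=1+m$. A tangency would require

$$g=1-x,\qquad \dot g=x,\qquad \ddot Y=x-\omega^2(1-x)\le0 .$$

Then $\gamma^2=(1-x)^2+x^2/\omega^2\le1-x\le1$, a contradiction. So $\dot g>x\ge0$, and the solution crosses transversally while the field rises. Likewise, downward crossings occur while the field falls. Since $Y$ has the sign of $g$ at the extremes of the field, there is exactly one crossing of each kind per period.

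Let a periodic solution have $Y>0$ for a fraction $p$ of the period. With $\Theta(p)=(e^{pP}-1)/(e^P-1)$, its extreme values are

$$m_-=2\Theta(p)-1,\qquad m_+=1-2\Theta(1-p).$$

The two crossing conditions give

$$\pi(2p-1)=\int_{-m_-}^{m_+}\frac{dm}{\sqrt{\gamma^2-m^2}} .$$

If $p>1/2$, the right side is smaller than its value at $\gamma=1$. That value is $2[\Phi(p)-\Phi(1-p)]$, where $\Phi=\arcsin\sqrt\Theta$. Now

$$\Phi'(p)=\frac{Pe^{pP}}{2\sqrt{(e^{pP}-1)(e^P-e^{pP})}}$$

is log-convex. Hence $2[\Phi(p)-\Phi(1-p)]$ is convex on $[1/2,1]$ and lies below its chord $\pi(2p-1)$. This is a contradiction. By symmetry $p=1/2$, so the symmetric orbit is the only periodic solution.

We also need a comparison statement. Let $\mu$ be $P$-periodic with $|\dot\mu+\mu|\le1$, and suppose $\dot\mu+\mu=1$ whenever $\mu+g>0$. Then $\mu$ has nonnegative mean.

To see this, start a solution $m$ of (16) at $-1$ at a minimum of the field. While $m+g<0$, the inequality $m\le\mu$ persists. At the upward crossing, $\mu+g$ is either positive or crosses zero with at least the same slope. Both functions then relax toward $+1$ until the downward crossing of $m+g$. Thus $m\le\mu$ at all times. The same comparison gives $m(t+P)\ge m(t)$. So $m$ converges to the symmetric orbit, whose mean is zero.

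*Step 4: nonexistence.* By (7), DP1 states have $w\ge w_0$, and $w_0\to1$ as $\tau\to0$. For $\gamma>1$, any limit of such states is therefore the symmetric orbit of (16). This contradicts local uniqueness in Step 1, and completes part 1.

Let $\gamma>1+K_4$, and take any periodic limit solution. Put $\mu_\pm=\pm u-r$ and

$$y_\pm=\tfrac12\big[\phi_{\pm\pm}-\max(\phi_{+-},\phi_{-+})\big]=\pm(u+g)+K_4w-|v|\ge\pm g+(1+K_4)\mu_\pm .$$

Suppose $K_4w>|v|$ at some time. Then $y_++y_->0$, so $\dot w=1-w$ and $\dot v=-v$. The inequality persists, and periodicity gives $w\equiv1$.

Otherwise $y_++y_-\le0$ at all times, and $y_\pm>0$ makes $\pm\pm$ the only maximal vertex. The comparison statement then applies to $\mu_\pm$ with the field $\pm g/(1+K_4)$. Both means are nonnegative. Since $\mu_++\mu_-=-2r\le0$, we again obtain $w\equiv1$.

Every limit of states is thus the symmetric orbit of (16). Local uniqueness completes part 2. ∎

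The window (15) is nonempty whenever $K_4<(1-\gamma_0)/(\gamma_0+\varepsilon)$, and this bound is positive at every frequency. In the window, at least nine stable states coexist: two DP1, two DP5, four DP6 and one DP3$^+$. For $z=4$, $\omega=5$ and $K_4=0.2$, it contains $3.22<h_0<3.75$.

### 4.2 Hysteresis characteristics

Let $A_\nu=\oint m_\nu\,dH$, in units of $J_2$. In a symmetric state, $w$ has period $P/2$, while $H$ changes sign after half a period. Hence $A_{\sigma s}=0$ exactly, and the polarization loop takes a single value at $H=0$. This proves the observation made for DP3 in [10]. The same holds in DP5, so this feature does not exclude magnetic order.

For $a,b<1$ and weak fields, (3) reduces to $\dot w=-(1-b)w+\xi^2+O(h^4)$. The DP3$^+$ loop is therefore

$$m_{\sigma s}(t)=\Gamma h^2\Big[\frac1{1-b}-\frac{\cos(2\omega t-\alpha)}{\sqrt{(1-b)^2+4\omega^2}}\Big]+O(h^4),\tag{17}$$

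where $\alpha$ is a constant phase.

Figure 6 of [10] uses $K_4=0.2$ and $h_0=\omega=0.1$. It assigns $\tau=8$ to DP2 and $\tau=4.5$ to DP3. By Result 2, both loops belong to one analytic, globally attracting branch, which extends over all $\tau\ge4$. At $\tau=8$, the leading term of (17) gives $Q_{\sigma s}\approx3\times10^{-4}$. This suggests that the reported DP2–DP3 boundary marks a level of numerical resolution.

At low temperature, the areas follow from the first harmonic of the symmetric orbit of (16). Define

$$\mathcal A(x)=\frac{4z}{1+\omega^2}\Big[x+\omega\sqrt{\gamma^2-x^2}\Big].$$

As $\tau\to0$, the states of Result 5 have the following absolute loop areas.

| Phase | $m_\sigma$ loop | $m_s$ loop | $m_{\sigma s}$ loop |
|---|---|---|---|
| DP1, DP5 | $0$ | $0$ | $0$ |
| DP3$^+$ | $\mathcal A(\varepsilon)$ | $\mathcal A(\varepsilon)$ | $0$ |
| DP6, with $\sigma$ ordered | $0$ | $\mathcal A((1+K_4)\varepsilon)$ | $\mathcal A((1+K_4)\varepsilon)$ |

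Among these states, only DP6 keeps a nonzero polarization loop area in this limit.

## 5 Conclusion

The driven mean field IATM has no DP2 phase, and it has the phases DP3$^-$, DP5 and DP6 in addition to DP1 and DP3$^+$. For $\tau\ge2z$, the phases are classified at all couplings, amplitudes and frequencies. There is one analytic DP3$^+$ state, accompanied by DP3$^-$ exactly when $b\ge b_c$. As $\tau\to0$, DP1 ends at $h_0=z$, whereas dynamic magnetic order ends only at $h_0=z(1+K_4)$.

These results concern the mean field equations and make no claim about the short range lattice dynamics. At intermediate temperatures, Result 4 gives explicit regions contained in DP1 and DP5, but not their exact boundaries. Those boundaries, and the total number of states in the coexistence regions, remain open.
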